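\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\tau}
\newcommand{\eps}{\varepsilon}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[A two-sided Burkholder inequality]{A two-sided noncommutative Burkholder inequality for all moderate convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46L53, 46L52. Secondary: 46E30, 60G42}
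\keywords{Noncommutative Burkholder/Rosenthal inequalities, Orlicz functions, moment inequalities, conditioned square functions}

\begin{abstract}
We prove a two-sided $\Phi$-moment version of the noncommutative Burkholder/Rosenthal inequalities. It is given by one explicit formula, with no infimum over decompositions, and holds exactly when the indices of the Orlicz function satisfy $1<p_\Phi\le q_\Phi<\infty$. After averaging over signs, it holds exactly when $\Phi$ satisfies the $\Delta_2$-condition. The formula comes from a cubic recursion, which also splits the martingale into column, row and diagonal parts independent of $\Phi$. The diagonal term may be replaced by a maximal function of the differences. This extends a theorem of Randrianantoanina and Wu to the full range.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Pisier and Xu \cite{PX}, most square function inequalities for noncommutative martingales have come in two forms: a maximum above the exponent $2$, and an infimum over decompositions below it. A general convex function lies on neither side of $t^2$. In this paper we give a form of the noncommutative Burkholder inequalities that does not depend on this distinction.

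We first recall the classical result. Burkholder \cite{Bu} proved that if $\Phi$ is an Orlicz function satisfying the $\Delta_2$-condition, then every martingale $f$ with conditioned square function $s(f)$ satisfies
\begin{equation}\label{classical}
\sup_n\mathbb{E}\big[\Phi(|f_n|)\big]\lesssim_\Phi \mathbb{E}\big[\Phi(s(f))\big]+\mathbb{E}\big[\Phi(\sup_n|df_n|)\big].
\end{equation}
The noncommutative theory for $\Phi(t)=t^p$, $1<p<\infty$, is due to Junge and Xu \cite{JX,JX2}. Randrianantoanina and Wu \cite{RW} extended it to Orlicz functions. For a noncommutative martingale $x$, put
\begin{align*}
S_\Phi(x)&=\inf_{x=y+z+w}\Big\{\T\big[\Phi(s_c(y))\big]+\T\big[\Phi(s_r(z))\big]+\sum_n\T\big[\Phi(|dw_n|)\big]\Big\},\\
M_\Phi(x)&=\max\Big\{\T\big[\Phi(s_c(x))\big],\ \T\big[\Phi(s_r(x))\big],\ \sum_n\T\big[\Phi(|dx_n|)\big]\Big\}.
\end{align*}
Their main theorem is that $\T[\Phi(|x|)]\simeq_\Phi S_\Phi(x)$ when the Matuszewska--Orlicz indices satisfy $1<p_\Phi\le q_\Phi<2$. By duality they obtained $\T[\Phi(|x|)]\simeq_\Phi M_\Phi(x)$ for $2<p_\Phi\le q_\Phi<\infty$. Together with Xu \cite{RWX}, they later weakened $q_\Phi<2$ to $2$-concavity and $p_\Phi>2$ to $2$-convexity.

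Neither functional can serve for general $\Phi$. If $x$ is $t$ times a sum of $n$ Rademacher functions, then $\T[\Phi(|x|)]\simeq\Phi(t\sqrt n)$ and $S_\Phi(x)\le n\Phi(t)\le M_\Phi(x)$. For $\Phi(t)=t^{3/2}+t^3$, the choices $t=1$ and $t=n^{-1/2}$ rule out both equivalences.

The closest work that crosses the exponent $2$ is that of Cadilhac \cite{C} and Cadilhac and Ricard \cite{CR}. They showed that a decomposition of a sum of free variables which is optimal in $L_1$ controls all fully symmetric norms, and used this to interpolate the Burkholder--Gundy and Burkholder inequalities. As reported in \cite{CR}, the interpolated Burkholder inequalities were also found by Randrianantoanina and Xu. The optimal decompositions come from a compactness argument and depend on the whole sequence. The inequalities being interpolated require $1<p<\infty$.

Our construction is explicit and proceeds one step at a time. Starting from $\rho_0^c=\rho_0^r=0$, we solve successively
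\begin{equation}\label{root}
\begin{gathered}
dx_n=\tfrac12v_n\rho^c_{n-1}+\tfrac12\rho^r_{n-1}v_n+v_nv_n^*v_n,\\
\rho_n^c=\rho^c_{n-1}+\E_{n-1}(v_n^*v_n),\qquad \rho_n^r=\rho^r_{n-1}+\E_{n-1}(v_nv_n^*).
\end{gathered}
\end{equation}
The solution $(v_n)$ exists, is unique and is adapted. We call it the \emph{cubic root} of $x$. For a martingale of length $N$, the operators $\sigma_c(x)=(\rho_N^c)^{3/2}$ and $\sigma_r(x)=(\rho_N^r)^{3/2}$ take the place of the conditioned square functions. Our main result (Theorem~\ref{main}) can be summarized as follows.

If $1<p_\Phi\le q_\Phi<\infty$, then
\begin{equation}\label{intro1}
\T\big[\Phi(|x|)\big]\simeq_\Phi\T\big[\Phi(\sigma_c(x))\big]+\T\big[\Phi(\sigma_r(x))\big]+\sum_n\T\big[\Phi(|v_n|^3)\big].
\end{equation}
The last sum may be replaced by the $\Phi$-moment of a maximal function of $(dx_n)$. Moreover, centering the three terms in \eqref{root} gives martingales with $x=x^c+x^r+x^d$ and
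\begin{equation}\label{intro2}
\T\big[\Phi(|x|)\big]\simeq_\Phi\T\big[\Phi(s_c(x^c))\big]+\T\big[\Phi(s_r(x^r))\big]+\sum_n\T\big[\Phi(|dx^d_n|)\big].
\end{equation}

If the left-hand sides are averaged over the signs of the differences, then all these equivalences hold for \emph{every} Orlicz function satisfying the $\Delta_2$-condition, including those with $p_\Phi=1$.

Both ranges are the largest possible (Proposition~\ref{sharp}). The new square functions are dominated in distribution by the usual ones. We therefore also obtain the noncommutative form of \eqref{classical} under Burkholder's hypothesis on $\Phi$ (Corollary~\ref{Burk}).

Dividing martingale differences by a power of a square function is an idea of Garsia \cite{Ga}. Its one-sided noncommutative form is used in \cite{JP,RWX}. In \eqref{root} the division is two-sided and the weights are generated by the quotient itself. The upper estimate then reduces to the known case of indices above $2$, applied to $t\mapsto\Phi(t^3)$. For the lower estimate we start from Cadilhac's factorization \cite{C} and compare it with \eqref{root} by testing against perturbed resolvents. This comparison, Proposition~\ref{key}, is the main step of the proof.

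Section~2 contains the preliminaries and the construction of the cubic root. The key inequalities are proved in Section~3 and the main theorem in Section~4. Section~5 treats independent sequences, and Section~6 contains some final remarks.

\section{Preliminaries}

\subsection{Orlicz functions and $\Phi$-moments}
Throughout, $\M$ is a von Neumann algebra with separable predual and a normal semifinite faithful trace $\T$. For a $\T$-measurable operator $y$, we write $\lambda_t(y)=\T(\chi_{(t,\infty)}(|y|))$ and denote its generalized singular values by $\mu_t(y)$; see \cite{FK}. We use the abbreviations
\[
y\circ z=\tfrac12(yz+zy),\qquad [y]_\Phi=\T\big[\Phi(|y|)\big]=\int_0^\infty\Phi(\mu_t(y))\,dt .
\]
For a sequence $z=(z_n)$, set $\|z\|_{p,c}=\|(\sum z_n^*z_n)^{1/2}\|_p$, $\|z\|_{p,r}=\|(z_n^*)\|_{p,c}$, and
\[
\mu_t^*(z)=\inf\big\{\sup_n\|ez_ne\|_\infty:\ e\in\M\text{ a projection},\ \T(1-e)\le t\big\}.
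\]
This is the quantity estimated in weak type maximal inequalities. In the commutative case it is the decreasing rearrangement of $\sup_n|z_n|$.

An \emph{Orlicz function} is an increasing convex function $\Phi$ from $[0,\infty)$ onto itself. With $M(t)=\sup_{s>0}\Phi(ts)/\Phi(s)$, the indices $p_\Phi$ and $q_\Phi$ are the limits of $\log M(t)/\log t$ at $0$ and at $\infty$. Unless stated otherwise, $\Phi$ satisfies the $\Delta_2$-condition $\Phi(2t)\le C\Phi(t)$, that is, $q_\Phi<\infty$. If $\varphi$ is its right derivative, there is then $q<\infty$ such that
\begin{equation}\label{growth}
t\varphi(t)\le q\Phi(t),\qquad s\Phi(t)\le\Phi(st)\le s^q\Phi(t)\qquad(t\geq0,\ s\ge1).
\end{equation}
The Orlicz space $L_\Phi=L_\Phi(\M)$ consists of the $y$ with $[y]_\Phi<\infty$. The subspace $L_1\cap\M$ is dense in it, and $[\,\cdot\,]_\Phi$ is norm continuous. We associate with $\Phi$ the functions
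\[
\Psi(t)=\Phi(t^{3/2}),\qquad \Lambda(t)=\Phi(t^3),
\]
so that $p_\Psi\ge3/2$ and $p_\Lambda\ge3$. Constants implicit in $\lesssim$ and $\simeq$ depend only on the Orlicz functions and exponents involved. The letter $\eta$ denotes an arbitrary number in $(0,1)$, and $C_\eta$ may depend on $\eta$ as well.

We use the following facts from \cite{FK} without comment. The functional $[\,\cdot\,]_\Phi$ is convex, is decreased by conditional expectations, and satisfies $[y+z]_\Phi\lesssim[y]_\Phi+[z]_\Phi$. If $-a\le y\le a$, then $[y]_\Phi\le[a]_\Phi$. If $a,b\ge0$, then $[a]_\Phi+[b]_\Phi\le[a+b]_\Phi$. From $\mu_{s+t}(yz)\le\mu_s(y)\mu_t(z)$ and the numerical Young inequality we get
\begin{equation}\label{product}
\begin{gathered}
{}[yz]_\Psi\lesssim[y]_\Lambda+[z]_\Lambda,\qquad [yz]_\Phi\le\eta[y]_\Psi+C_\eta[z]_\Lambda,\\
[y_1y_2y_3]_\Phi\le C_\eta[y_i]_\Lambda+\eta\sum_{j\ne i}[y_j]_\Lambda\qquad(i=1,2,3).
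\end{gathered}
\end{equation}
These imply the corresponding H\"older inequalities for the norms. Finally,
\begin{equation}\label{repr}
\Phi(s)=\int_{[0,\infty)}(s-t)_+\,d\varphi(t),
\end{equation}
where $d\varphi$ has mass $\varphi(0)$ at the origin.

\begin{lemma}\label{major}
Suppose that for every $t>0$ the projection $P=\chi_{(t,\infty)}(|y|)$ has finite trace and $\T(|y|P)\le\int_0^{\T(P)}\mu_s(z)\,ds$. Then $[y]_\Gamma\le[z]_\Gamma$ for every convex nondecreasing $\Gamma$ with $\Gamma(0)=0$.
\end{lemma}
\begin{proof}
Subtracting $t\T(P)$ gives $\T((|y|-t)_+)\le\T((|z|-t)_+)$ for $t>0$, hence also for $t=0$. Now use \eqref{repr} for $\Gamma$.
\end{proof}

\subsection{Noncommutative martingales and their cubic roots}
Let $(\M_n)_{n\ge1}$ be a filtration of $\M$ with trace preserving conditional expectations $\E_n$, and let $\E_0=\E_1$. We work with finite martingales $x=(x_n)_{n\le N}$. No constant will depend on $N$. As usual, $dx_1=x_1$ and $dx_n=x_n-x_{n-1}$. When $dx_n\in L_2+\M$ for all $n$,
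\[
s_c(x)=\Big(\sum_n\E_{n-1}|dx_n|^2\Big)^{1/2},\qquad s_r(x)=s_c(x^*).
\]
For an adapted sequence, put $\mathring z_1=z_1$ and $\mathring z_n=z_n-\E_{n-1}z_n$ for $n\ge2$.

\begin{theorem}\label{known}
Let $\Gamma$ be an Orlicz function with $1<p_\Gamma\le q_\Gamma<\infty$, and let $y$ be a finite martingale in $L_\Gamma$.
\begin{enumerate}[{\rm(i)}]
\item If $|\theta_n|=1$ for all $n$, then $[\sum\theta_ndy_n]_\Gamma\simeq[y_N]_\Gamma$.
\item The Riesz projection $\mathcal{R}$ onto the nonnegative frequencies satisfies $[\mathcal{R}F]_\Gamma\lesssim[F]_\Gamma$ for $F\in L_\Gamma(L_\infty(\mathbb{T})\overline\otimes\M)$.
\item If $p_\Gamma>2$, then $[y_N]_\Gamma\lesssim[s_c(y)]_\Gamma+[s_r(y)]_\Gamma+\sum[dy_n]_\Gamma$.
\end{enumerate}
\end{theorem}
For powers, (i) is in \cite{PX} and (ii) is the UMD property of $L_p(\M)$; see \cite{PX2}. The general case follows from the interpolation theorem \cite[Theorem~2.1]{BC}. Item (iii) is \cite[Theorem~4.4]{RW}.

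We now solve one step of \eqref{root}. For $\rho=0$, inequality \eqref{compare} below is a familiar estimate for the Mazur map; compare \cite{Ri}.

\begin{lemma}\label{solve}
Let $d=d^*\in L_\Phi$ and $0\le\rho\in L_\Psi$. There is a unique $v=v^*\in L_\Lambda$ with $\rho\circ v+v^3=d$, and it depends continuously on $(d,\rho)$. If $v'$ is the solution for $(d',\rho)$, then
\begin{equation}\label{compare}
[(v-v')^3]_\Gamma\le[4(d-d')]_\Gamma
\end{equation}
for all $\Gamma$ as in Lemma~\ref{major}. In particular, if $d$ belongs to $L_1\cap\M$ or to $L_2+\M$, then so does $v^3$.
\end{lemma}
\begin{proof}
We first prove \eqref{compare} for any two solutions. Put $w=v-v'$ and $y=(v+v')/2$, so that
\[
d-d'=\rho\circ w+y^2w+wy^2+ywy+\tfrac14w^3 .
\]
Let $P=\chi_{(t,\infty)}(|w|)$ and $g=\sgn(w)P$. Then $\T((\rho\circ w)g)=\T(\rho|w|P)\ge0$ and $\T((y^2w+wy^2)g)=2\T(|w|Py^2)$. On the other hand,
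\[
|\T(ywyg)|\le\T(y|w|yP)\le\T(|w|PyPy)+t\,\T(Py(1-P)y)\le\T(|w|Py^2).
\]
Hence $\T(|w|^3P)\le4\T((d-d')g)\le4\int_0^{\T(P)}\mu_s(d-d')\,ds$, and Lemma~\ref{major} gives \eqref{compare}. Uniqueness follows, and so does the last assertion, on taking $d'=v'=0$.

If $d,\rho\in L_1\cap\M$, the functional $\frac12\T(\rho v^2)+\frac14\T(v^4)-\T(dv)$ is convex, continuous and coercive on the self-adjoint part of $L_4$. Its minimizer solves the equation. By the first part, used with $\Phi(t)=t^{4/3}$, it lies in $L_3\cap\M\subset L_\Lambda$. A solution $v'$ for $(d',\rho')$ is also a solution for $(d'+(\rho-\rho')\circ v',\rho)$. Thus \eqref{compare} gives
\[
\|v-v'\|_{L_\Lambda}^3\lesssim\|d-d'\|_{L_\Phi}+\|\rho-\rho'\|_{L_\Psi}\|d'\|_{L_\Phi}^{1/3}.
\]
This proves continuity and, by density, existence in general.
\end{proof}

For an operator $z$, write $\widetilde z=\left(\begin{smallmatrix}0&z\\z^*&0\end{smallmatrix}\right)$. The first equation of \eqref{root} is equivalent to
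\[
\rho\circ\widetilde v_n+\widetilde v_n^{\,3}=d\widetilde x_n,\qquad \rho=\operatorname{diag}(\rho^r_{n-1},\rho^c_{n-1}).
\]
Apply Lemma~\ref{solve} in $M_2(\M_n)$. By uniqueness, the solution is fixed by $v\mapsto-JvJ$ with $J=\operatorname{diag}(1,-1)$, so it is off-diagonal. This justifies the following definition.

\begin{definition}
The \emph{cubic root} of a finite martingale $x$ in $L_\Phi$ is the unique sequence $v_n\in L_\Lambda(\M_n)$ satisfying \eqref{root}. We set $\sigma_c(x)=(\rho^c_N)^{3/2}$, $\sigma_r(x)=(\rho^r_N)^{3/2}$, and
\[
dx_n^c=\tfrac12\mathring v_n\rho^c_{n-1},\qquad dx_n^r=\tfrac12\rho^r_{n-1}\mathring v_n,\qquad dx_n^d=\mathring z_n\quad\text{with }z_n=v_nv_n^*v_n .
\]
\end{definition}

These are martingale differences, and $x=x^c+x^r+x^d$. The construction does not involve $\Phi$, and for fixed $N$ it is continuous in $x$. We have
\[
s_c(x^c)^2=\tfrac14\sum_n\rho^c_{n-1}\E_{n-1}(|\mathring v_n|^2)\rho^c_{n-1}.
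\]
The right-hand side always makes sense, since $v_n\in L_3+\M$, and we take it as the definition when $dx_n^c\notin L_2+\M$. By continuity, this agrees with the definition by completion in \cite{RW}. The same applies to $s_r(x^r)$.

\section{Monotone weights and some key inequalities}

We begin with a standard form of the boundedness of triangular truncation. Let $e_{i,j}$ be matrix units and let $\zeta_n$ be independent variables, uniformly distributed on $\mathbb{T}$.

\begin{lemma}\label{triangular}
Let $1<p_\Gamma\le q_\Gamma<\infty$, let $z_n\in L_\Gamma$, and let $P_1\le\dots\le P_N$ be projections. If $(\xi_n)$ is either $(e_{n,1})$ or $(\zeta_n)$, then
\[
\Big[\sum_n\xi_n\otimes z_nP_n\Big]_\Gamma\lesssim\Big[\sum_n\xi_n\otimes z_n\Big]_\Gamma .
\]
\end{lemma}
\begin{proof}
Put $P_0=0$, $P_{N+1}=1$, and define unitaries $W(\theta)=\sum_{k=1}^{N+1}e^{-ik\theta}(P_k-P_{k-1})$. The Riesz projection of $\sum_ne^{in\theta}\xi_n\otimes z_nW(\theta)$ is $\sum_ne^{in\theta}\xi_n\otimes z_nP_nW(\theta)$. For each $\theta$, the factors $e^{in\theta}$ and $W(\theta)$ leave the singular values of both sums unchanged. Apply Theorem~\ref{known}(ii).
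\end{proof}

An increasing sequence $0=w_0\le w_1\le\dots\le w_N$ can be factored through projections. Identify $\M$ with $e_{1,1}\otimes\M$ and put
\begin{equation}\label{dilation}
D=\sum_ke_{k,1}\otimes(w_k-w_{k-1})^{1/2},\qquad P_n=\sum_{k\le n}e_{k,k}\otimes1 .
\end{equation}
Then $w_n=D^*P_nD$ and $|D|^2=w_N$.

\begin{lemma}\label{monotone}
Let $1<s\le p<\infty$ and $1/s=1/p+1/k$. If $(w_n)$ is increasing or decreasing and $0\le w_n\le w$, then $\|(w_nz_n)\|_{s,r}\lesssim\|w\|_k\|z\|_{p,r}$.
\end{lemma}
\begin{proof}
Reversing the indices if necessary, write $w_nz_n=D^*P_nDz_n$, where $\|D\|_{2k}\le\|w\|_k^{1/2}$. Use H\"older's inequality for $D^*$ and for $D$. Between these two uses, remove the projections by the adjoint form of Lemma~\ref{triangular}, at the exponent $(1/p+1/(2k))^{-1}\in[s,p]$.
\end{proof}

\begin{lemma}\label{para}
Let $0=\rho_0\le\rho_1\le\dots\le\rho_N$ be an adapted sequence in $L_\Psi$.
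\begin{enumerate}[{\rm(i)}]
\item For $z_n\in L_\Lambda$, $\ \big[(\sum|z_n\rho_{n-1}|^2)^{1/2}\big]_\Phi\le\eta\big[\sum|z_n|^2\big]_\Psi+C_\eta[\rho_N]_\Psi$.
\item For a martingale $y$ in $L_\Lambda$, $\ \big[\sum dy_n\rho_{n-1}\big]_\Phi\lesssim[y_N]_\Lambda+[\rho_N]_\Psi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Use \eqref{dilation} with $w_n=\rho_n$, and note that $[D]_\Lambda=[\rho_N]_\Psi$. In (i), we have $\sum e_{n,1}\otimes z_n\rho_{n-1}=ZD$ with $Z=\sum e_{n,1}\otimes z_nD^*P_{n-1}$. Lemma~\ref{triangular} and \eqref{product} give $[Z]_\Psi\lesssim[\sum|z_n|^2]_\Psi+[D]_\Lambda$. Now apply \eqref{product} to $ZD$.

In (ii), $\sum dy_n\rho_{n-1}=ZD$ with $Z=\sum dy_nD^*P_{n-1}$. The terms of $Z$ are martingale differences for the filtration $(M_N(\M_n))_n$. By Theorem~\ref{known}(i), Lemma~\ref{triangular} and \eqref{product},
\[
[Z]_\Psi\lesssim\Big[\sum\zeta_n\otimes dy_nD^*P_{n-1}\Big]_\Psi\lesssim\Big[\Big(\sum\zeta_n\otimes dy_n\Big)D^*\Big]_\Psi\lesssim[y_N]_\Lambda+[D]_\Lambda .
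\]
We conclude as before.
\end{proof}

\begin{lemma}\label{quadratic}
Let $\rho,T\ge0$ be measurable and suppose that $\rho^2\le2K\rho+K^{-1}T^2$ for every scalar $K>0$. Then $\mu(\rho^{3/2})\le\sqrt8\,\mu(T)$.
\end{lemma}
\begin{proof}
Fix $t>0$ and let $e=\chi_{(t,\infty)}(\rho)\wedge\chi_{[0,t^3/8]}(T^2)$. Taking $K=t/4$ gives $e(\rho-t)(\rho+t/2)e\le0$, which forces $e=0$. Hence $\lambda_t(\rho)\le\lambda_{t^3/8}(T^2)$.
\end{proof}

From now on, $(\eps_n)$ is a sequence of signs and $\mathbb{E}$ is the average over all choices of signs. The next lemma is a form of Cadilhac's factorization \cite{C}. We include the proof of the version we need.

\begin{lemma}\label{factor}
Let $d_1,\dots,d_N\in L_1\cap\M$ be self-adjoint. There are $0\le\beta\in L_1\cap\M$ and self-adjoint $u_n\in\M$ such that
\[
d_n=\beta\circ u_n,\qquad\sum_nu_n^2\le1,\qquad[\beta]_\Phi\lesssim\mathbb{E}\Big[\sum_n\eps_nd_n\Big]_\Phi .
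\]
\end{lemma}
\begin{proof}
Consider $\ell(w)=\sum\T(d_nw_n)$ on the real space of self-adjoint $N$-tuples, viewed as columns in $M_N(\M)$. By weak$^*$ compactness, $\ell(u)=\|\ell\|$ for some $u$ in the unit ball. By the Hahn--Banach theorem, $\ell$ is the restriction of $\operatorname{Re}\omega$ for some $\omega\in M_N(\M)^*$ of the same norm. Since $\ell$ is normal, the real part of the singular part of $\omega$ vanishes on self-adjoint tuples. We may therefore replace $\omega$ by its normal part. This gives a column $y=(y_n)$ in $L_1$ with $d_n=(y_n+y_n^*)/2$ and $\|y\|_1\le\|\ell\|=\operatorname{Re}\T(y^*u)$.

Let $y=w\beta$ be the polar decomposition. Then
\[
\|(u-w)\beta^{1/2}\|_2^2\le2\T(\beta)-2\operatorname{Re}\T(y^*u)\le0,
\]
so $y=u\beta$ and $d_n=\beta\circ u_n$. Also $\beta^2=\beta(\sum u_n^2)\beta$, whence $\beta\sum u_n^2=\beta$. Let $X=\sum\eps_n\otimes d_n$ and $P=\chi_{(t,\infty)}(\beta)$. The Khintchine inequality in $L_1$ \cite{LPP} says that $|\sum\T(z_nu_n)|\le C\,\mathbb{E}\|\sum\eps_nz_n\|_1$ whenever $\|u\|_{\infty,c},\|u\|_{\infty,r}\le1$. Hence
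\[
\tfrac12\T(\beta P)\le\sum_n\T(Pd_nu_n)\le C\|(1\otimes P)X\|_1\le C\int_0^{\T(P)}\mu_s(X)\,ds .
\]
Lemma~\ref{major} gives the estimate for $\beta$, and also its boundedness.
\end{proof}

We come to the comparison of this factorization with the cubic root. Fix an integer $m\ge10$ with $m>3q$, where $q$ is as in \eqref{growth}. For $t\ge0$ put
\begin{gather*}
r_j(t)=\frac1{j+t},\qquad h(t)=t^{m-2}\prod_{j=1}^{m-1}r_j(t),\qquad f(t)=t\,h(t)r_m(t),\\
\Theta(t)=\min\{t^{5/4},t^{m/2}\}.
\end{gather*}
Note that $0\le h\le1$, and that $h$ and $f$ are linear combinations of $r_1,\dots,r_m$.

\begin{proposition}\label{key}
Let $v_1,\dots,v_N\in L_3\cap\M$ be self-adjoint, let $0=\rho_0\le\dots\le\rho_N$, and put $c_n=\rho_{n-1}+v_n^2$. Suppose that
\[
c_n\circ v_n=\kappa\,b\circ u_n\qquad(1\le n\le N),
\]
where $\kappa>0$, $b\ge0$, $u_n=u_n^*$ and $\sum u_n^2\le1$. Suppose also that $A\in L_{3/2}\cap\M$ dominates each of $\rho_N$, $\sum v_n^2$ and $b^{2/3}$. Then
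\[
\sum_n\T\big(v_n^2f(c_n/\eta)\big)\le(C+C_\eta\kappa)\,\T(\Theta(A)),
\]
where $C$ depends only on $m$, and $C_\eta$ only on $m$ and $\eta$.
\end{proposition}

\begin{proof}
In this proof, constants implicit in $\lesssim$ depend only on $m$. Put
\[
\sN=\T(\Theta(A)),\qquad P=\chi_{(1,\infty)}(A),\qquad B=(A-1)_+,\qquad a_n=B+c_n/\eta .
\]
The hypothesis becomes
\begin{equation}\label{perturbed}
a_n\circ v_n=B\circ v_n+(\kappa/\eta)\,b\circ u_n .
\end{equation}
We shall test this identity against $g_n=h(a_n)v_nr_1(a_n)\in L_1\cap\M$.

\smallskip
\noindent Step 1. \emph{Resolvent estimates.} Fix $j\le m$ and let $H_n=j+B+\rho_{n-1}/\eta$. The operators $\gamma_n=(1+B)^{1/2}H_n^{-1}(1+B)^{1/2}$ are decreasing positive contractions. Moreover,
\[
\sum_n(1+B)^{-1/2}v_n^2(1+B)^{-1/2}\le\min(A,1),
\]
and $\T(\min(A,1)^{p/2})\le\sN$ for $p\ge m$. Lemma~\ref{monotone}, with $k=\infty$, gives
\begin{equation}\label{res0}
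\big\|\big((1+B)^{1/2}H_n^{-1}v_n\big)\big\|_{p,r}\lesssim\sN^{1/p},\qquad p\in\{m,2m\}.
\end{equation}
Since $j+a_n=H_n+v_n^2/\eta$, we have
\[
r_j(a_n)v_n=H_n^{-1}v_n\big(1+v_nH_n^{-1}v_n/\eta\big)^{-1}.
\]
The last factor is a contraction, so
\begin{equation}\label{res1}
\big\|\big((1+B)^{1/2}r_j(a_n)v_n\big)\big\|_{m,r}\lesssim\sN^{1/m}.
\end{equation}
Let $1/s=1/2-1/m$. Then $s\le5/2$, so $\|PA^{1/2}\|_s\le\sN^{1/s}$. As $PA=PA^{1/2}(1+B)^{1/2}$, H\"older's inequality yields
\begin{equation}\label{res2}
\sum_n\|PA\,r_j(a_n)v_n\|_2^2\lesssim\sN .
\end{equation}
The same bound then holds with $B$ or $P$ in place of $PA$.

\smallskip
\noindent Step 2. \emph{The main term.} Let $E_n$ be the spectral measure of $a_n$. The measure $\nu_n(ds,dt)=\T(E_n(ds)v_nE_n(dt)v_n)$ is positive and symmetric, and
\[
\T\big((a_n\circ v_n)g_n\big)=\frac14\iint(s+t)\big(h(s)r_1(t)+h(t)r_1(s)\big)\,d\nu_n .
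\]
The function $th(t)$ increases and $r_1$ decreases. So for $s\ge t$ we have $sh(s)r_1(t)\ge\max\{f(s),f(t)\}$. It follows that
\begin{equation}\label{mainterm}
\T\big(v_n^2f(a_n)\big)\le4\,\T\big((a_n\circ v_n)g_n\big).
\end{equation}
To return to $c_n$, we use $r_j(c_n/\eta)-r_j(a_n)=r_j(c_n/\eta)Br_j(a_n)$. This identity first gives $\|Pr_j(c_n/\eta)v_n\|_2\le2\|PAr_j(a_n)v_n\|_2$, and then
\[
\big|\T\big(v_n(r_j(c_n/\eta)-r_j(a_n))v_n\big)\big|\le2\|PAr_j(a_n)v_n\|_2^2 .
\]
By \eqref{res2} and linearity,
\begin{equation}\label{back}
\sum_n\big|\T\big(v_n^2(f(c_n/\eta)-f(a_n))\big)\big|\lesssim\sN .
\end{equation}

\smallskip
\noindent Step 3. \emph{The term containing $B$.} Since $B=PB$,
\[
2\big|\T\big((B\circ v_n)g_n\big)\big|\le\|v_nP\|_2\big(\|Bh(a_n)v_n\|_2+\|Br_1(a_n)v_n\|_2\big).
\]
Also $\sum\|v_nP\|_2^2\le\T(AP)\le\sN$. By \eqref{res2},
\begin{equation}\label{Bterm}
\sum_n\big|\T\big((B\circ v_n)g_n\big)\big|\lesssim\sN .
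\end{equation}

\smallskip
\noindent Step 4. \emph{The term containing $b$.} In view of \eqref{perturbed} and \eqref{mainterm}--\eqref{Bterm}, it remains to prove that
\begin{equation}\label{bterm}
\Big|\sum_n\T\big((b\circ u_n)g_n\big)\Big|\le C_\eta\sN .
\end{equation}
Write $b=b_0+b_1$ with $b_1=b\chi_{(1,\infty)}(b)$. Let $m'=m/(m-1)\le5/4$, and note that $\T(\Theta(b^{2/3}))\le\sN$.

Since $b^{2/3}\le1+B$, we have $\|b_1(1+B)^{-1/2}\|_{m'}\le\|b_1^{2/3}\|_{m'}\le\sN^{1/m'}$. By \eqref{res1}, $\|(b_1r_j(a_n)v_n)\|_{1,r}\lesssim\sN$ for each $j$. Now
\[
2\T\big((b_1\circ u_n)g_n\big)=\T\big(b_1h(a_n)v_n\cdot r_1(a_n)u_n\big)+\overline{\T\big(b_1r_1(a_n)v_n\cdot h(a_n)u_n\big)},
\]
and the columns $(r_1(a_n)u_n)$ and $(h(a_n)u_n)$ are contractions. This proves \eqref{bterm} with $b_1$ in place of $b$.

The map $y\mapsto\sum u_nyu_n$ is contractive on $L_1$ and on $\M$, hence on $L_{m/2}$. Therefore $\|(b_0\circ u_n)\|_{m,c}\le\|b_0\|_m\le\sN^{1/m}$. So \eqref{bterm} for $b_0$ will follow from
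\begin{equation}\label{hv}
\|(h(a_n)v_n)\|_{m',r}\le C_\eta\sN^{1/m'}.
\end{equation}
Fix $j$ and, with $H_n$ as in Step~1, write
\[
1-jr_j(a_n)=(1-jH_n^{-1})+jy_n,\qquad y_n=H_n^{-1}-(H_n+v_n^2/\eta)^{-1}.
\]
The sequence $1-jH_n^{-1}$ is positive and increasing. Since $H_n\le j+2A/\eta$, it is dominated by $(2/\eta)\min(A,1)$, whose $L_m$-norm is at most $(2/\eta)\sN^{1/m}$. Next, $0\le y_n\le\eta^{-1}H_n^{-1}v_n^2H_n^{-1}$, so \eqref{res0} with $p=2m$ gives $\|\sum y_n\|_m\lesssim\eta^{-1}\sN^{1/m}$. Moreover, $y_n=\sum_{i\le n}y_i-\sum_{i<n}y_i$ is a difference of two increasing sequences. Lemma~\ref{monotone} now shows that
\[
\big\|\big((1-jr_j(a_n))z_n\big)\big\|_{m/j,r}\le C_\eta\sN^{1/m}\|z\|_{m/(j-1),r},\qquad2\le j\le m-1 .
\]
We have $h=r_1\prod_{j=2}^{m-1}(1-jr_j)$, and $\|(r_1(a_n)v_n)\|_{m,r}\lesssim\sN^{1/m}$ by \eqref{res1}. Applying the last display for $j=2,\dots,m-1$ gives \eqref{hv}.
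\end{proof}

\section{$\Phi$-moment Burkholder inequalities in the full range}

For a finite martingale $x$ in $L_\Phi$ with cubic root $(v_n)$, define
\begin{align*}
R_\Phi(x)&=\T\big[\Phi(\sigma_c(x))\big]+\T\big[\Phi(\sigma_r(x))\big]+\sum_n\T\big[\Phi(|v_n|^3)\big],\\
R^*_\Phi(x)&=\T\big[\Phi(\sigma_c(x))\big]+\T\big[\Phi(\sigma_r(x))\big]+\int_0^\infty\Phi(\mu^*_t(dx))\,dt,\\
Q_\Phi(x)&=\T\big[\Phi(s_c(x^c))\big]+\T\big[\Phi(s_r(x^r))\big]+\sum_n\T\big[\Phi(|dx^d_n|)\big].
\end{align*}
We can now state the main result.

\begin{theorem}\label{main}
Let $\Phi$ be an Orlicz function satisfying the $\Delta_2$-condition. For every martingale $x=(x_n)_{n\le N}$ in $L_\Phi(\M)$,
\[
\mathbb{E}\Big[\sum_n\eps_ndx_n\Big]_\Phi\simeq\max_{\eps_n=\pm1}\Big[\sum_n\eps_ndx_n\Big]_\Phi\simeq R_\Phi(x)\simeq R^*_\Phi(x)\simeq Q_\Phi(x).
\]
If in addition $p_\Phi>1$, these quantities are equivalent to $\T[\Phi(|x_N|)]$. All constants depend only on $\Phi$.
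\end{theorem}

\begin{proof}
The second assertion follows from the first and Theorem~\ref{known}(i).

We may assume that $x$ is self-adjoint. Indeed, passing to $\widetilde x$ doubles each of the quantities above, except for the integral in $R^*_\Phi$. For that term we have
\[
\mu^*_{2t}(d\widetilde x)\le\mu_t^*(dx),\qquad\mu^*_{2t}(dx)\le\mu_t^*(d\widetilde x).
\]
The first inequality comes from projections $1\otimes e$. For the second, given a projection $E\in M_2(\M)$, write $E\wedge(e_{i,i}\otimes1)=e_{i,i}\otimes p_i$ and use $p_1\wedge p_2$.

Now $v_n=v_n^*$, $\rho^c_n=\rho^r_n=:\rho_n$, $x^r=(x^c)^*$, and
\[
dx_n=\rho_{n-1}\circ v_n+v_n^3=c_n\circ v_n,\qquad c_n=\rho_{n-1}+v_n^2 .
\]
We put
\[
\delta_n=\E_{n-1}v_n^2,\qquad V=\sum_nv_n^2,\qquad\Delta=\sum_n[v_n]_\Lambda,\qquad R=[\rho_N]_\Psi+\Delta .
\]
Thus $R\simeq R_\Phi(x)$ and $R<\infty$.

\smallskip
\noindent Step 1. \emph{Sums of squares and of cubes.} Regard $(\eps_nv_n)$ as a martingale difference sequence for the product of the dyadic filtration with $(\M_n)$. Its conditioned square functions equal $\rho_N^{1/2}$. Convexity and Theorem~\ref{known}(iii) give
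\begin{equation}\label{V}
[V]_\Psi\le\mathbb{E}\Big[\Big(\sum\eps_nv_n\Big)^2\Big]_\Psi=\mathbb{E}\Big[\sum\eps_nv_n\Big]_\Lambda\lesssim R .
\end{equation}
Let $G=\sum\E_{n-1}|v_n|^3$. For $t\ge0$ we have $|v_n|^3\le\eta t^{1/3}v_n^2+|v_n|^3\chi_{(\eta^3t,\infty)}(|v_n|^3)$. For scalars $s\geq0$ we have $(\eta t^{1/3}s-t)_+\le\eta s^{3/2}\chi_{(t,\infty)}(s^{3/2})$. Hence
\[
\T((G-t)_+)\le\eta\,\T\big(\rho_N^{3/2}\chi_{(t,\infty)}(\rho_N^{3/2})\big)+\sum_n\T\big(|v_n|^3\chi_{(\eta^3t,\infty)}(|v_n|^3)\big).
\]
We integrate against $d\varphi(t)$, use \eqref{repr} and \eqref{growth}, and rename $\eta$. The same argument applies without conditional expectations, with $V$ in place of $\rho_N$. We obtain
\begin{equation}\label{cubes}
[G]_\Phi\le\eta[\rho_N]_\Psi+C_\eta\Delta,\qquad\Big[\sum|v_n|^3\Big]_\Phi\lesssim R .
\end{equation}

\smallskip
\noindent Step 2. \emph{The upper estimate.} Fix the signs. Since $\E_{n-1}\mathring v_n^2\le\delta_n$, Theorem~\ref{known}(iii) gives $[\sum\eps_n\mathring v_n]_\Lambda\lesssim R$. Lemma~\ref{para}(ii) then gives $[\sum\eps_ndx^c_n]_\Phi\lesssim R$, and the row part is the adjoint of the column part. Also
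\begin{equation}\label{ell1}
\pm dx_n^d\le|v_n|^3+\E_{n-1}|v_n|^3,
\end{equation}
so $[\sum\eps_ndx_n^d]_\Phi\lesssim R$ by \eqref{cubes}. Thus $\max_\eps[\sum\eps_ndx_n]_\Phi\lesssim R$.

\smallskip
\noindent Step 3. \emph{The lower estimate.} We prove that $R\lesssim\mathbb{E}[\sum\eps_ndx_n]_\Phi$. By continuity we may assume $x_N\in L_1\cap\M$. Then $v_n\in L_3\cap\M$. Let $\psi$ be the right derivative of $\Psi$. By convexity,
\[
\T\big(v_n^2\psi(c_n)\big)\ge[c_n]_\Psi-[\rho_{n-1}]_\Psi .
\]
The right-hand side is at least $[v_n]_\Lambda$ by superadditivity. It is also at least $[\rho_n]_\Psi-[\rho_{n-1}]_\Psi$, since $\rho_n=\E_{n-1}c_n$. Therefore
\begin{equation}\label{energy}
R\le2\sum_n\T\big(v_n^2\psi(c_n)\big).
\end{equation}

Write $dx_n=\beta\circ u_n$ as in Lemma~\ref{factor}. For $0<\kappa<1$, set $A=\rho_N+V+(\beta/\kappa)^{2/3}$. For each $t>0$, Proposition~\ref{key} applies to $t^{-1/2}v_n$, $\rho_n/t$, $b=t^{-3/2}\beta/\kappa$ and $A/t$. It gives
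\begin{equation}\label{level}
\frac1t\sum_n\T\Big(v_n^2f\Big(\frac{c_n}{\eta t}\Big)\Big)\le(C+C_\eta\kappa)\,\T\big(\Theta(A/t)\big).
\end{equation}
By \eqref{growth}, $\Psi(t)/t^{3/2}$ is nondecreasing and $\Psi(t)/t^{3q/2}$ is nonincreasing. Since $5/4<3/2$ and $m/2>3q/2$, we have for $s>0$
\[
\int_0^\infty\Theta(s/t)\Psi(t)\,\frac{dt}t\lesssim\Psi(s).
\]
Restricting the next integral to $s/\eta\le t\le2s/\eta$, we also have
\[
\int_0^\infty f\Big(\frac s{\eta t}\Big)\Psi(t)\,\frac{dt}{t^2}\gtrsim\frac\eta s\,\Psi(s/\eta)\ge\eta^{-1/2}\frac{\Psi(s)}s\gtrsim\eta^{-1/2}\psi(s).
\]
Integrate \eqref{level} against $\Psi(t)\,dt/t$, and use \eqref{energy} and \eqref{V}. The result is
\[
\eta^{-1/2}R\le(C'+C'_\eta\kappa)\big(R+[\beta/\kappa]_\Phi\big),
\]
where $C'$ depends only on $\Phi$. Choose $\eta$ with $\eta^{-1/2}\ge4C'$, and then $\kappa$ with $C'_\eta\kappa\le C'$. Both choices depend only on $\Phi$, and we get
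\[
R\le[\beta/\kappa]_\Phi\lesssim\mathbb{E}\Big[\sum\eps_ndx_n\Big]_\Phi .
\]

\smallskip
\noindent Step 4. \emph{The maximal diagonal.} Let $S=(\sum|v_n\rho_{n-1}|^2)^{1/2}$ and $z_n=v_n^3$. By Lemma~\ref{para}(i) and \eqref{V},
\begin{equation}\label{S}
[S]_\Phi\le\eta R+C_\eta[\rho_N]_\Psi .
\end{equation}
Every projection $e$ satisfies $\|e(dx_n-z_n)e\|_\infty\le\|Se\|_\infty$. Taking meets of projections, we get
\begin{equation}\label{max}
\mu^*_{2t}(dx)\le\mu_t(S)+\mu_t\Big(\sum|z_n|\Big),\qquad\mu^*_{2t}(z)\le\mu_t(S)+\mu^*_t(dx).
\end{equation}
The first inequality, with \eqref{cubes} and \eqref{S}, gives $R^*_\Phi(x)\lesssim R$.

For the converse, fix $t>0$ and a projection $e$ with $\sup_n\|ez_ne\|_\infty\le t/2$. Put $e^\perp=1-e$, $z_n'=z_n\chi_{[0,8t]}(|z_n|)$ and $z_n''=z_n-z_n'$. Then
\[
z_n=ez_ne+(e^\perp z_n'+ez_n'e^\perp)+(e^\perp z_n''+ez_n''e^\perp).
\]
The square of the $L_2$-norm of the second term is at most $2(8t)^{4/3}\T(e^\perp v_n^2)$. The support of the third has trace at most $2\lambda_{8t}(z_n)$. Thus $L(t)=\sum_n\lambda_t(z_n)$ satisfies
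\[
L(t)\le2L(8t)+128\,t^{-2/3}\T(e^\perp V).
\]
Whenever $\mu_s^*(z)<t/2$, we can choose $e$ with $\T(e^\perp)\le s$. Hence
\[
L(t)\le2L(8t)+128\,t^{-2/3}\int_{\{s:\ 2\mu_s^*(z)\ge t\}}\mu_s(V)\,ds .
\]
We integrate against $\varphi(t)\,dt$. Here $\int L(t)\varphi(t)\,dt=\Delta$ and $\int L(8t)\varphi(t)\,dt\le\Delta/8$, while $\int_0^at^{-2/3}\varphi(t)\,dt\le3a^{1/3}\varphi(a)$. Therefore
\[
\Delta\lesssim\int_0^\infty\mu_s(V)\,(2\mu_s^*(z))^{1/3}\varphi(2\mu^*_s(z))\,ds .
\]
For scalars $y,a\ge0$ we have $ya^{1/3}\varphi(a)\le q\eta\Psi(y)+q\eta^{-2}\Phi(a)$, as one sees by comparing $a$ with $\eta^3y^{3/2}$. Using \eqref{V} and \eqref{max}, we deduce
\[
\Delta\le\tfrac14R+C\Big([S]_\Phi+\int_0^\infty\Phi(\mu_t^*(dx))\,dt\Big).
\]
By \eqref{S} with $\eta$ small, $R\le\frac12R+CR^*_\Phi(x)$. Hence $R\simeq R_\Phi^*(x)$.

\smallskip
\noindent Step 5. \emph{The three martingales.} Put $\omega_n=\E_{n-1}\mathring v_n^2\le\delta_n$. Lemma~\ref{para}(i), applied to $(\omega_n^{1/2})$, gives $[s_c(x^c)]_\Phi\lesssim[\rho_N]_\Psi$. Also $\sum[dx_n^d]_\Phi\lesssim\Delta$. So $Q_\Phi(x)\lesssim R$.

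For the converse, let $\bar v_n=v_n-\mathring v_n$, and let $w_n$ be the self-adjoint cube root of $v_n^3-dx_n^d$. Both are affiliated with $\M_{n-1}$ for $n\geq2$, and both vanish for $n=1$. The martingale property reads
\begin{equation}\label{mean}
\rho_{n-1}\circ\bar v_n+w_n^3=0 .
\end{equation}
By \eqref{compare} with $\rho=0$,
\[
[\bar v_n-w_n]_\Lambda\le[v_n-w_n]_\Lambda\lesssim[dx^d_n]_\Phi .
\]
By \eqref{mean}, $\rho_{n-1}\circ\bar v_n+\bar v_n^3=\bar v_n^3-w_n^3$, so \eqref{compare} gives $[\bar v_n]_\Lambda\lesssim[\bar v_n^3-w_n^3]_\Phi$. Expand $w_n^3=(\bar v_n+(w_n-\bar v_n))^3$ and use \eqref{product} with $\eta$ small. This yields $[\bar v_n]_\Lambda\lesssim[\bar v_n-w_n]_\Lambda$. Since $v_n=(v_n-w_n)+(w_n-\bar v_n)+\bar v_n$, we conclude that $\Delta\lesssim Q_\Phi(x)$.

It remains to estimate $\rho_N$. Since $\delta_n=\omega_n+\bar v_n^2$,
\[
\rho_N^2=\sum_n\big(2\rho_{n-1}\circ\omega_n+2\rho_{n-1}\circ\bar v_n^2+\delta_n^2\big).
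\]
Taking the Jordan product of \eqref{mean} with $\bar v_n$ gives $\rho_{n-1}\circ\bar v_n^2+\bar v_n\rho_{n-1}\bar v_n=-2\bar v_n\circ w_n^3$. So for $K>0$ the three terms are bounded above, respectively, by
\[
K\omega_n+K^{-1}\rho_{n-1}\omega_n\rho_{n-1},\qquad K\bar v_n^2+4K^{-1}w_n^6,\qquad K\delta_n+K^{-1}\delta_n^3 .
\]
Lemma~\ref{quadratic} gives $[\rho_N]_\Psi\lesssim[T]_\Phi$, where $T^2=4s_c(x^c)^2+4\sum w_n^6+\sum\delta_n^3$.

Let $\alpha_n=\E_{n-1}|v_n|^3$, and let $(y_n)$ be either $(w_n^3)$ or $(\delta_n^{3/2})$. Then $\pm y_n\le\alpha_n$; in the second case this is the operator convexity of $t^{3/2}$. So $y_n=\alpha_n^{1/2}k_n\alpha_n^{1/2}$ with contractions $k_n$. The column $(y_n)$ is the product of $\operatorname{diag}(\alpha_n^{1/2}k_n)$ and the column $(\alpha_n^{1/2})$. Hence
\[
\Big[\Big(\sum y_n^2\Big)^{1/2}\Big]_\Phi\lesssim\sum[\alpha_n]_\Phi+[G]_\Phi\le2[G]_\Phi .
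\]
Thus $[\rho_N]_\Psi\lesssim[s_c(x^c)]_\Phi+[G]_\Phi$. By \eqref{cubes} with $\eta$ small, $[\rho_N]_\Psi\lesssim[s_c(x^c)]_\Phi+\Delta\lesssim Q_\Phi(x)$. This completes the proof.
\end{proof}

\begin{remark}
The operator $v_n$ depends only on $x_1,\dots,x_n$, so an infinite martingale also has a cubic root. By monotone convergence, Theorem~\ref{main} extends to this case, with suprema over $N$ in the moments of the martingale. For $R^*_\Phi$ one also uses that \eqref{max} holds for infinite sequences.
\end{remark}

We next return to the usual conditioned square functions.

\begin{corollary}\label{Burk}
Let $\Phi$ satisfy the $\Delta_2$-condition, and let $x$ be a finite martingale in $L_\Phi\cap(L_2+\M)$. Then $\mu(\sigma_c(x))\le4\mu(s_c(x))$ and $\mu(\sigma_r(x))\le4\mu(s_r(x))$. Consequently,
\[
\T\big[\Phi(|x_N|)\big]\lesssim\T\big[\Phi(s_c(x))\big]+\T\big[\Phi(s_r(x))\big]+\int_0^\infty\Phi(\mu_t^*(dx))\,dt .
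\]
\end{corollary}
\begin{proof}
Suppose first that $x$ is self-adjoint. By Lemma~\ref{solve}, $v_n\in L_6+\M$, so we may apply $\E_{n-1}$ to
\[
2dx_n\circ v_n=\rho_{n-1}\circ v_n^2+v_n\rho_{n-1}v_n+2v_n^4 .
\]
Since $\E_{n-1}v_n^4\ge\delta_n^2$, we get for every $K>0$
\[
\rho_n^2-\rho_{n-1}^2\le4\E_{n-1}(dx_n\circ v_n)\le2K\delta_n+2K^{-1}\E_{n-1}dx_n^2 .
\]
Summing gives $\rho_N^2\le2K\rho_N+2K^{-1}s_c(x)^2$. For general $x$, use this for $\widetilde x$ and take the two diagonal entries. Now apply Lemma~\ref{quadratic}, and then Theorem~\ref{main}.
\end{proof}

The hypotheses of Theorem~\ref{main} are necessary even for classical martingales.

\begin{proposition}\label{sharp}
Let $\Phi$ be an arbitrary Orlicz function, and let $x$ range over the finite dyadic martingales on $[0,1]$.
\begin{enumerate}[{\rm(i)}]
\item If $\mathbb{E}[\sum\eps_ndx_n]_\Phi\lesssim R_\Phi(x)$, then $\Phi$ satisfies the $\Delta_2$-condition.
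\item If $[x_N]_\Phi\simeq R_\Phi(x)$, then $1<p_\Phi\le q_\Phi<\infty$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $x$ be $t$ times a sum of $64$ Rademacher functions. Then $|v_n|^3\le t$ and $\sigma_c(x)=\sigma_r(x)\le4s_c(x)=32t$. Either hypothesis gives $2^{-64}\Phi(64t)\lesssim\Phi(32t)$, which is the $\Delta_2$-condition.

Changing the sign of $dx_n$ only changes the sign of $v_n$, so $R_\Phi$ is invariant under changes of signs. Consider the martingale ending at $2^kt\chi_{[0,2^{-k}]}$. Its transform by alternating signs has modulus $\frac23t|1-(-2)^j|\ge2^{j-1}t$ on $(2^{-j},2^{-j+1}]$, for $1\le j\le k$. So the hypothesis of (ii) implies
\[
\tfrac k2\Phi(t)\le\sum_{j=1}^k2^{-j}\Phi(2^{j-1}t)\lesssim2^{-k}\Phi(2^kt).
\]
For some large $k$ we thus have $\Phi(2^kt)\ge2^{k+1}\Phi(t)$ for all $t$. Hence $p_\Phi\ge1+1/k$.
\end{proof}

\section{$\Phi$-moments of sums of independent operators}

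Let $\N\subset\mathcal{A}_n$ be von Neumann subalgebras of $\M$, and let $\E:\M\to\N$ be a trace preserving conditional expectation. Following \cite{JX2}, the $\mathcal{A}_n$ are \emph{independent over $\N$} if $\E(yz)=\E(y)\E(z)$ whenever $y\in\mathcal{A}_n$ and $z$ lies in the von Neumann algebra generated by the other $\mathcal{A}_j$. In this setting neither the lower index nor the random signs are needed.

\begin{corollary}
Let $\Phi$ satisfy the $\Delta_2$-condition, let $\mathcal{A}_1,\dots,\mathcal{A}_N$ be independent over $\N$, and let $d_n\in L_\Phi(\mathcal{A}_n)$ satisfy $\E d_n=0$. Solve \eqref{root} with $d_n$ in place of $dx_n$ and $\E$ in place of $\E_{n-1}$. Then $v_n\in L_\Lambda(\mathcal{A}_n)$ and
\[
\Big[\sum_nd_n\Big]_\Phi\simeq\Big[\Big(\sum_n\E|v_n|^2\Big)^{3/2}\Big]_\Phi+\Big[\Big(\sum_n\E|v_n^*|^2\Big)^{3/2}\Big]_\Phi+\sum_n\big[|v_n|^3\big]_\Phi .
\]
\end{corollary}
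\begin{proof}
By induction, $\rho_n^c,\rho_n^r\in L_\Psi(\N)$ and the equation for $v_n$ can be solved in $\mathcal{A}_n$. For $n\notin I$, independence implies that the conditional expectation onto the algebra generated by $(\mathcal{A}_j)_{j\in I}$ and $\N$ coincides with $\E$ on $\mathcal{A}_n$. So $(0,v_1,\dots,v_N)$ is the cubic root of the martingale with differences $(0,d_1,\dots,d_N)$, for the natural filtration starting at $\N$. The same fact gives $[\sum_{n\in I}d_n]_\Phi\le[\sum_nd_n]_\Phi$ for every $I$, and likewise for $(\eps_nd_n)$. Hence $[\sum\eps_nd_n]_\Phi\simeq[\sum d_n]_\Phi$ for all signs, and Theorem~\ref{main} applies.
\end{proof}

In particular, the column, row and diagonal parts of an independent sequence are again independent.

\section{Concluding remarks}

We relate our results to the questions in the last section of \cite{RW}. Clearly $S_\Phi\le Q_\Phi$. Taking meets of the spectral projections of the $|dx_n|$ shows that $\int\Phi(\mu_t^*(dx))\,dt\le\sum[dx_n]_\Phi$. Theorem~\ref{main} and Corollary~\ref{Burk} therefore give
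\[
S_\Phi(x)\lesssim\mathbb{E}\Big[\sum_n\eps_ndx_n\Big]_\Phi\lesssim M_\Phi(x)
\]
under the $\Delta_2$-condition alone, the second inequality for $dx_n\in L_2+\M$. For $p_\Phi>1$ this is \cite[Problem~6.2]{RW} together with its dual. That case belongs to the line of work of \cite{CR}, and we claim no novelty for it.

Problem~6.3 of \cite{RW} concerns the maximal moment $\T[\Phi(\sup_n^+dx_n)]$ of \cite{BCO}. It is defined through factorizations $dx_n=ay_nb$ with $\|y_n\|_\infty\le1$. Such a factorization gives $\mu^*_{2t}(dx)\le\mu_t(a)\mu_t(b)$, so
\[
\int_0^\infty\Phi(\mu_t^*(dx))\,dt\le2\,\T\big[\Phi({\sup_n}^+dx_n)\big].
\]
Thus Corollary~\ref{Burk} contains the upper estimate asked for there, with a smaller maximal term and without the assumption $p_\Phi>2$. To our knowledge, the case $p_\Phi>2$ was first treated by Jiao, Zanin and Zhou \cite{JZZ}.

Finally, \eqref{ell1} and \eqref{cubes} show that $\|(dx_n^d)\|_{L_p(\M;\ell_1)}\lesssim\|x_N\|_p$ for all $1<p<\infty$. So $x=x^c+x^r+x^d$ is also a simultaneous decomposition with $\ell_1$-valued diagonal, as requested in \cite{RW}.

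We have not tried to optimize the constants. For powers, the sharp order $p/\log p$ in the upper noncommutative Burkholder inequality was recently obtained in \cite{JOWZ}. This suggests the following question.

\begin{problem}
For $\Phi(t)=t^p$, what are the optimal orders of the constants in \eqref{intro1} as $p\to\infty$?
\end{problem}

\end{document}
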